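\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Grothendieck rigidity of mapping tori]{Grothendieck rigidity of mapping tori of free groups, and a coherent counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaikin-Zapirain and Lubotzky proved right Grothendieck rigidity for ascending HNN extensions of free groups of finite rank. We extend this to all finitely generated subgroups of ascending HNN extensions of free groups of any rank. For virtually free-by-cyclic groups we obtain left rigidity as well. All these groups are coherent, and the same authors asked whether coherence alone suffices. It does not: we give a coherent residually finite group, with a finite classifying space, that forms a non-trivial Grothendieck pair with itself.
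\end{abstract}

\maketitle

\section{Introduction}

An inclusion $\Lambda\le\Gamma$ of finitely generated residually finite groups is a {\bf Grothendieck pair} when it induces an isomorphism $\widehat\Lambda\to\widehat\Gamma$. Grothendieck \cite{Gr70} asked whether, for finitely presented groups, this forces $\Lambda=\Gamma$. Platonov and Tavgen' \cite{PT86} found finitely generated counterexamples, and Bridson and Grunewald \cite{BG04} found finitely presented ones.

We use the terminology of Jaikin-Zapirain and Lubotzky \cite{JL25}. A finitely generated residually finite group is {\bf left Grothendieck rigid} (LGR) if it is never the smaller member of a pair with $\Lambda\ne\Gamma$. It is {\bf right Grothendieck rigid} (RGR) if it is never the larger member. Grothendieck's class $\mathcal C$ consists of the groups $G$ such that, for every Grothendieck pair $\Lambda\le\Gamma$, each homomorphism $\Lambda\to G$ extends uniquely to $\Gamma$. This class contains $\GL_n(\Z)$ and is closed under commensurability, and its finitely generated residually finite members are LGR (\cite{Gr70}, \cite[Theorem 1.1]{JL25}).

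We write $x^g=g^{-1}xg$. An injective endomorphism $\alpha$ of a free group $F$ defines the {\bf ascending HNN extension}
$$M_\alpha=\langle F,t\mid f^t=\alpha(f),\ f\in F\rangle .$$
Its finitely generated subgroups are finitely presented \cite{FH99}, that is, $M_\alpha$ is {\bf coherent}. They are also residually finite \cite{BS05,CW24}. By \cite[Theorem 5.2]{JL25}, $M_\alpha$ is RGR when $F$ has finite rank. Our first result removes the restriction on the rank.

\begin{teo}\label{right}
Let $\Gamma$ be a finitely generated group. If a subgroup of finite index in $\Gamma$ embeds in an ascending HNN extension of a free group of arbitrary rank, then $\Gamma$ is RGR.
\end{teo}

The proof in \cite{JL25} uses the vanishing of the first $L^2$-Betti number, so it does not reach the groups of negative Euler characteristic in this class. Some of those are locally quasiconvex and hyperbolic. Linton \cite{Li25} has determined which, and they are RGR because they are LERF (finitely generated subgroups are closed in the profinite topology). In general the groups in Theorem \ref{right} are neither hyperbolic nor LERF. For right rigidity in other classes see \cite{Su23,Wa26}.

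The proof of Theorem \ref{right} depends on a result about left rigidity. By a {\bf free-by-cyclic} group we mean a group $K\rtimes\Z$ with $K$ free of any rank.

\begin{teo}\label{left}
Every finitely generated virtually free-by-cyclic group belongs to $\mathcal C$, and is both LGR and RGR.
\end{teo}

As far as we know, left rigidity is new even when $K$ has finite rank. The groups in the next statement are virtually free-by-cyclic by \cite{KL24}, by \cite{Ag08,Wi21} and by \cite{FS26}, respectively.

\begin{cor}\label{examples}
Both left and right Grothendieck rigidity hold for
\begin{enumerate}
\item finitely generated one-relator groups with torsion;
\item non-uniform lattices in $\SL_2(\CC)$;
\item finitely generated coherent virtually RFRS groups of cohomological dimension at most $2$.
\end{enumerate}
\end{cor}

In (1) and (2) right rigidity was known, since these groups are LERF. Part (2) settles the non-uniform case of \cite[Question 1(a)]{JL25}. According to the preprint \cite{OA26}, which we do not use, Theorem \ref{left} also applies to all hyperbolic one-relator groups.

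The natural common generalization of these results is \cite[Question 3]{JL25}, which asks whether coherent residually finite groups are RGR, and mentions hyperbolicity as an optional extra hypothesis. Without that hypothesis the answer is no.

\begin{teo}\label{coherent}
The group
$$\Gamma=\left\langle x,y,z,v,r,s,t\ \middle|\
\begin{array}{l}[x,y]=z,\quad [x,z]=[y,z]=1,\\ x^r=y,\quad x^s=xy,\quad x^t=z,\quad v^x=v^2\end{array}\right\rangle$$
is coherent and residually finite, and has a finite $3$-dimensional classifying space. The endomorphism $\phi$ that sends $v$ to $v^3$ and fixes the other generators is injective and not surjective, while $\widehat\phi$ is an automorphism of $\widehat\Gamma$. Thus $\Gamma$ is neither RGR nor LGR.
\end{teo}

Tavgen' \cite{Ta87} constructed a self-embedding with these properties for a finitely generated soluble group. We are not aware of an earlier non-trivial Grothendieck pair in which both groups have finite classifying spaces.

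Theorem \ref{left} is proved in Sections \ref{algebra} and \ref{fbc}, and Theorem \ref{right} in Sections \ref{cusps} and \ref{HNN}. Section \ref{example} contains the proof of Theorem \ref{coherent} and can be read on its own. Section \ref{questions} says what remains open.

\section{Group algebra preliminaries}\label{algebra}

Fix a finite field $k$. A chain $N=N_0\ge N_1\ge\cdots$ of normal subgroups of a group $N$ is {\bf admissible} if its intersection is trivial and each $N_c/N_{c+1}$ is free abelian of finite rank and central in $N/N_{c+1}$. Fix such a chain. The groups $Q_c=N/N_c$ are finitely generated torsion-free nilpotent, so $kQ_c$ has an Ore division ring of fractions $D_c$. We assemble these rings into a division ring containing $kN$. Constructions of this kind are well known; see \cite{EL87} and \cite[Chapter 7]{Co06}.

\begin{lem}\label{monotone}
A square matrix $J$ over $kN$ that is invertible over $D_c$ is invertible over $D_{c+1}$.
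\end{lem}

\begin{proof}
Otherwise $wJ=0$ for some non-zero row $w$ over $kQ_{c+1}$. Let $z$ belong to a basis of $N_c/N_{c+1}$. Since $kQ_{c+1}$ is free over the central subring $k[z^{\pm1}]$, we may divide $w$ by a power of $z-1$ so that it is non-zero modulo $z-1$. Pass to $Q_{c+1}/\langle z\rangle$ and repeat with the other basis elements. We end with a non-zero row over $kQ_c$ annihilating $J$, a contradiction.
\end{proof}

Let $S_c\subseteq\prod_{d\ge c}D_d$ be the set of sequences obtained by evaluating an expression $uJ^{-1}v$. Here $u$, $J$, $v$ are a row, a square matrix and a column over $kN$, and $J$ is invertible over $D_c$. This set is a subring: sums are represented using block diagonal matrices, and products by the identity
$$u_1J_1^{-1}v_1\cdot u_2J_2^{-1}v_2=\begin{pmatrix}u_1&0\end{pmatrix}\begin{pmatrix}J_1&-v_1u_2\\0&J_2\end{pmatrix}^{-1}\begin{pmatrix}0\\v_2\end{pmatrix}.$$
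The $d$th coordinate of $uJ^{-1}v$ is non-zero exactly when $\left(\begin{smallmatrix}J&v\\-u&0\end{smallmatrix}\right)$ is invertible over $D_d$. In that case its inverse is the last diagonal entry of the inverse matrix. By Lemma \ref{monotone}, an element of $S_c$ with non-zero $d$th coordinate therefore becomes a unit in $S_d$. It follows that the truncation maps $S_c\to S_{c+1}$ are injective and that
$$D=\bigcup_c S_c$$
is a division ring containing $kN$. An automorphism of $N$ that preserves the chain acts on $D$ and preserves each $S_c$.

\begin{pro}\label{polynomial}
If the $c$th coordinate of $a\in D$ lies in $kQ_c$ for all large $c$, then $a\in kN$.
\end{pro}

\begin{proof}
Order each group $N_c/N_{c+1}$. The resulting lexicographic orders on $N$ and on the $Q_c$ are bi-invariant, and the projections $N\to Q_c$ are weakly monotone. Let $k((N))$ and $k((Q_c))\supseteq D_c$ be the Malcev--Neumann division rings of series with well-ordered support. We use the two finiteness facts behind their construction \cite{Ne49}. In an ordered group, an element has only finitely many factorizations $gh$ with $g$ and $h$ in given well-ordered sets. It also has only finitely many factorizations, of any length, into elements of a given well-ordered set of positive elements.

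Let $R_c\subseteq k((N))$ consist of the series whose support meets every coset of $N_c$ in a finite set. By the first fact, applied in $Q_c$, this is a subring, and summing coefficients over cosets gives a ring homomorphism $\epsilon_c:R_c\to k((Q_c))$. Clearly $R_c\subseteq R_{c+1}$.

The union $R=\bigcup_cR_c$ is a division ring. Indeed, let $0\ne b\in R$ and let $g$ be the least element of its support. For large $c$ no other element of the support lies in $gN_c$. Hence $b=\lambda g(1-y)$, where $\lambda\in k^\times$ and the support of $y\in R_c$ has positive image in $Q_c$. By the second fact, $\sum_{i\ge0} y^i\in R_c$.

Now write $a=uJ^{-1}v$. Suppose that $wJ=0$ for a row $w$ over $R$. Then $\epsilon_c(w)=0$ for all large $c$, and so $w=0$. Thus $J$ is invertible over $R$. Evaluating $uJ^{-1}v$ in $R$ gives a series $b$ such that $\epsilon_c(b)$ is the $c$th coordinate $a_c$ of $a$ for all large $c$.

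For each $g\in N$, the coefficient of $g$ in $b$ is therefore the eventual value of the coefficient of $gN_c$ in the finite sum $a_c\in kQ_c$. This description does not involve the order, so reversing all the orders produces the same formal sum $b$. Its support is well-ordered in both directions, hence finite. Thus $a=b\in kN$.
\end{proof}

\section{Free-by-cyclic groups}\label{fbc}

In this section we prove Theorem \ref{left}. In a Grothendieck pair $\Lambda\le\Gamma$ the subgroup $\Lambda$ is dense in the profinite topology. Hence two homomorphisms from $\Gamma$ to a residually finite group are equal once they agree on $\Lambda$. In particular, $\Lambda=\Gamma$ if $\Lambda$ is a retract of $\Gamma$. We begin with a standard consequence of Grothendieck's theorem.

\begin{lem}\label{polycyclic}
Polycyclic groups belong to $\mathcal C$.
\end{lem}

\begin{proof}
Polycyclic groups embed in some $\GL_n(\Z)$, all their subgroups are closed in the profinite topology, and soluble subgroups of $\GL_n(\Z)$ are polycyclic \cite{Se83}. Let $\Lambda\le\Gamma$ be a Grothendieck pair and let $\psi:\Lambda\to\GL_n(\Z)$ have polycyclic image. It extends uniquely to $\tau:\Gamma\to\GL_n(\Z)$. The group $\tau(\Gamma)$ is residually finite and has the dense soluble subgroup $\psi(\Lambda)$. So it is soluble, hence polycyclic, hence equal to $\psi(\Lambda)$.
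\end{proof}

The next lemma is a variant of Baumslag's residual finiteness theorem \cite{Ba71}.

\begin{lem}\label{chain}
If $G=K\rtimes\langle t\rangle$ is finitely generated and $K$ is free, then $K$ has a $t$-invariant admissible chain.
\end{lem}

\begin{proof}
By \cite{FH99}, $G$ has a finite presentation on $t$ and a finite set $Y\subseteq K$. Let $1\ne w\in K$. For some $m$, the relators and $w$ are words in the elements $y^{t^i}$ with $y\in Y$ and $|i|\le m$. Choose a finitely generated free factor $A$ of $K$ containing these elements, and a finitely generated free factor $E$ of $K$ containing $A$ and $A^t$. Then $A$ and $A^t$ are free factors of $E$ of the same rank, so $a\mapsto a^t$ extends to some $\theta\in\Aut(E)$. The identity map on $Y\cup\{t\}$ defines a homomorphism $G\to E\rtimes_\theta\langle t\rangle$ that sends $w$ to $w$. Factor out a term of the lower central series of $E$ not containing $w$. We obtain a $t$-invariant normal subgroup of $K$ that misses $w$ and has finitely generated torsion-free nilpotent quotient.

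Since $K$ is countable, finite intersections of these subgroups give a chain of such subgroups with trivial intersection. To make it admissible, insert between consecutive terms $K'\ge K''$ the intersections of $K'$ with the preimages of the upper central series of $K/K''$.
\end{proof}

\begin{pro}\label{LGR}
A finitely generated free-by-cyclic group $G=K\rtimes\langle t\rangle$ is LGR.
\end{pro}

\begin{proof}
Let $G\le\Gamma$ be a Grothendieck pair and let $(K_c)$ be the chain of Lemma \ref{chain}. By Lemma \ref{polycyclic}, the maps $G\to G/K_c$ extend to compatible homomorphisms $\Gamma\to G/K_c$. Denote their kernels by $N_c$ and put $N=N_0$. Then
$$\Gamma=N\rtimes\langle t\rangle\quad\text{and}\quad N/N_c=K/K_c=:Q_c .$$
The group $\overline N=N/\bigcap_cN_c$ contains $K$ and has a $t$-invariant admissible chain with quotients $Q_c$. Let $D_c$, $S_c$ and $D$ be the rings attached to $\overline N$ in Section \ref{algebra}. It suffices to prove that $\overline N=K$, because then $G$ is a retract of $\Gamma$.

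Write $I_H$ for the augmentation ideal of $kH$. We regard $I_N$ as a left $k\Gamma$-module on which $N$ acts by multiplication and $t$ acts by $a\mapsto tat^{-1}$. It is isomorphic to $I_\Gamma/k\Gamma(t-1)$. Hence it is finitely generated, and $\Hom_{k\Gamma}(I_N,V)$ is the space of derivations $\Gamma\to V$ vanishing at $t$. The same remarks apply to the $kG$-module $I_K$.

\begin{claim}\label{iso}
For every $c$, the natural map $\iota:kQ_c\otimes_{kK}I_K\to kQ_c\otimes_{kN}I_N$ is an isomorphism.
\end{claim}

\begin{proof}
Both sides are finitely generated modules over the group algebra of the polycyclic group $G/K_c$. All such modules are residually finite, by the theorem of Jategaonkar and Roseblade \cite{Ja74,Ro76}. Derivations into a finite $k[G/K_c]$-module $V$ correspond to homomorphisms into the finite group $V\rtimes\Aut(V)$ that lift the action. So each derivation $G\to V$ extends uniquely to $\Gamma$, and $\Hom(\iota,V)$ is bijective. Surjectivity of these maps shows that $\iota$ is injective. Their injectivity shows that the cokernel of $\iota$ has no non-zero finite quotient, and so is zero.
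\end{proof}

Put $M=I_N/kN\cdot I_K$. This is a finitely generated $k\Gamma$-module, and $kQ_c\otimes_{kN}M=0$ for all $c$ by Claim \ref{iso}.

\begin{claim}\label{vanish}
$D\otimes_{kN}M=0$.
\end{claim}

\begin{proof}
With $t$ acting diagonally, $D\otimes_{kN}M$ is a finitely generated module over the skew Laurent polynomial ring $D[t^{\pm1}]$. If it is non-zero, it has a simple quotient. Maximal left ideals of $D[t^{\pm1}]$ are non-zero, and so have finite codimension over $D$. We may thus identify the quotient with $D^r$, where $t$ acts semilinearly through an invertible matrix $T$. We get a non-zero $k\Gamma$-homomorphism $f:M\to D^r$.

For large $c$ the entries of $T$ and $T^{-1}$ lie in $S_c$. Since $S_c$ is $t$-invariant, $S_c^r$ is then a $k\Gamma$-submodule of $D^r$. As $M$ is finitely generated, $f(M)\subseteq S_c^r$ for large $c$. Increasing $c$ further, we may assume that the composition of $f$ with the $c$th coordinate map $S_c^r\to D_c^r$ is non-zero. This composition is $kN$-linear and $N_c$ acts trivially on its target. This contradicts $kQ_c\otimes_{kN}M=0$.
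\end{proof}

Let $X$ be a basis of $K$ and let $\gamma\in N$. By Claim \ref{vanish} there are distinct $x_1,\dots,x_m\in X$ and elements $a_1,\dots,a_m\in D$ with
$$1\otimes(\gamma-1)=\sum_{i=1}^m a_i\otimes(x_i-1)\quad\text{in }D\otimes_{kN}I_N .$$
Tensor products commute with direct limits, so for large $c$ this equality holds in $S_c\otimes_{kN}I_N$, and hence in $D_c\otimes_{kN}I_N$. By Claim \ref{iso}, the elements $1\otimes(x-1)$, $x\in X$, form a $kQ_c$-basis of $kQ_c\otimes_{kN}I_N$. Comparing coefficients, we see that the $c$th coordinate of each $a_i$ lies in $kQ_c$. By Proposition \ref{polynomial}, $a_i\in k\overline N$.

The multiplication map $D\otimes_{kN}I_N\to D$ now gives $\overline\gamma-1=\sum a_i(x_i-1)$ in $k\overline N$. The right side annihilates the trivial coset in the permutation module $k[\overline N/K]$. Therefore $\overline\gamma\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{left}]
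Since $\mathcal C$ is closed under commensurability, it is enough to prove membership for a finitely generated free-by-cyclic group $G$. Let $\Lambda\le\Gamma$ be a Grothendieck pair and $\psi:\Lambda\to G$ a homomorphism. It has at most one extension, as $G$ is residually finite.

Non-trivial subgroups of $G$ are free-by-cyclic, so we may assume that $\psi$ is onto. Let $\Gamma^*$ be the image of $\Gamma$ under $\widehat\Gamma=\widehat\Lambda\to\widehat G$. Then $G$ is dense in the profinite topology of $\Gamma^*$, so $\widehat G\to\widehat{\Gamma^*}$ is onto. The inclusion $\Gamma^*\le\widehat G$ gives this map a left inverse. Thus $G\le\Gamma^*$ is a Grothendieck pair, and $\Gamma^*=G$ by Proposition \ref{LGR}. This gives the required extension.

In particular, finitely generated virtually free-by-cyclic groups are LGR. So are their finitely generated subgroups, and right rigidity follows.
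\end{proof}

\section{Cusps of mapping tori}\label{cusps}

By a {\bf mapping torus} we mean a finitely generated group $\Gamma=M_\alpha$, with $F$ free of any rank, together with the character $\chi:\Gamma\to\Z$ that kills $F$ and sends $t$ to $1$. In this section we describe Linton's peripheral structure on $\Gamma$ in a form suited to Dehn filling. The use of descending free factor systems is close to his analysis in \cite{Li25}.

The group $K=\ker\chi$ is the increasing union of the groups $F_n=t^nFt^{-n}$. If $\chi(g)=m>0$ and $n$ is large, then $g\in t^mF_n$, and so $g^iF_ng^{-i}=F_{n+im}$ for $i\ge0$. Hence, if $g$ normalizes a subgroup $L\le K$, then for all large $n$
\begin{equation}\label{sub}
\langle L,g\rangle\text{ is the ascending HNN extension of $L\cap F_n$ with stable letter $g$.}
\end{equation}
In particular, a finitely generated subgroup of $\Gamma$ either lies in $K$ and is free, or is a mapping torus whose character is a positive multiple of the restriction of $\chi$.

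By Feighn and Handel (\cite[Proposition 2.3]{FH99}; see also \cite[Section 4]{Li25}), $\Gamma$ is an HNN extension of a finitely generated free group $A*B_0\le F$, with stable letter $t$ and associated subgroups $A$ and $A^t$. Its Euler characteristic is $-\rk B_0$. Put $B_i=B_0^{t^i}$. Without changing $t$ or $\chi$, we may and do assume that
$$F=A*B_0*B_1*\cdots,\qquad A^t\le A*B_0 .$$
Let $K_0$ be the increasing union of the groups $t^n(A*B_0*\cdots*B_{n-1})t^{-n}$, and put $K_j=K_0^{t^j}$ for $j\in\Z$. Then
$$K=K_0*B_0*B_1*\cdots\quad\text{and}\quad K_1=K_0*B_0 .$$
So the $K_j$ form an increasing chain of free factors of $K$ with union $K$. Normal forms in this free product give the following fact.
\begin{itemize}
\item[$(*)$] Let $X\le K_0$ and let $B$ be the free product of some of the $B_i$. Every non-trivial intersection of $X*B$ with a $K$-conjugate of $K_0$ is an $(X*B)$-conjugate of $X$.
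\end{itemize}

A {\bf cusp} of $\Gamma$ is a non-trivial subgroup of the form $C=\bigcap_{j\in\Z}K_j^{k_j}$ with $k_j\in K$. We denote its normalizer in $\Gamma$ by $P_C$. For example, if $B_0=1$ and $A\ne1$, then $K$ is the only cusp. We say that two subgroups {\bf meet} if their intersection is non-trivial. A non-trivial finitely generated subgroup $H\le K$ is {\bf recurrent} if $H^g\le H$ for some $g\in\Gamma$ with $\chi(g)>0$.

\begin{lem}\label{basic}
Cusps have the following properties.
\begin{enumerate}
\item They are permuted by $\Gamma$, distinct cusps do not meet, and $P_C\cap K=C$.
\item Every recurrent subgroup lies in a cusp.
\item A finitely generated $L\le K$ decomposes as $(L\cap C_1)*\cdots*(L\cap C_n)*R$, where the $C_i$ represent the $L$-conjugacy classes of cusps meeting $L$.
\item There are finitely many $\Gamma$-conjugacy classes of cusps. For each cusp $C$, the groups $C\cap F_n$ are finitely generated and $P_C\not\le K$. Hence, for large $n$, the group $C\cap F_n$ is recurrent and $P_C$ is an ascending HNN extension of it.
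\end{enumerate}
\end{lem}

\begin{proof}
(1) Conjugation by $t$ shifts the chain $(K_j)$. The other two assertions hold because free factors are malnormal.

(2) Let $H\le K_j$ and $H^g\le H$ with $\chi(g)=m>0$. For every $i\ge0$ we have $H\le g^iK_jg^{-i}$, and this group is a $K$-conjugate of $K_{j-im}$.

(3) For each $j$, Kurosh's theorem gives $L=L_1*\cdots*L_n*R$, where the $L_i$ represent the non-trivial intersections of $L$ with $K$-conjugates of $K_j$. Passing from $j$ to $j-1$ decomposes each $L_i$ in the same way. If one of these decompositions is proper, the non-negative integer $\sum_i(2\rk L_i-1)$ drops. So the decomposition is eventually constant as $j\to-\infty$. At that stage each $L_i$ is conjugate into every $K_j$, and is the intersection of $L$ with a cusp. Any cusp meeting $L$ meets an $L$-conjugate of some $L_i$.

(4) By $(*)$, $C\cap F$ lies in an $F$-conjugate of $A$. Apply (3) to $A$. We find that $C\cap F$ is finitely generated and that the cusps meeting $F$ fall into finitely many $F$-conjugacy classes. For any cusp $C$, the cusps $C^{t^n}$ meet $F$ for all large $n$. Two of them are $F$-conjugate, so $P_C\not\le K$. Finally, $C\cap F_n$ is conjugate to $C^{t^n}\cap F$, and the last assertion follows from \eqref{sub}.
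\end{proof}

\begin{teo}[Linton]\label{linton}
The group $\Gamma$ is hyperbolic relative to conjugacy representatives of the groups $P_C$, and all its finitely generated subgroups are relatively quasiconvex.
\end{teo}

\begin{proof}
Consider the subgroups of $\Gamma$ that are isomorphic to an ascending HNN extension of a non-trivial free group of finite rank. By \cite[Theorem 1.1]{Li25}, the statement holds with the maximal such subgroups in place of the $P_C$. (If $\Gamma$ is free, there are no such subgroups and this is classical.) We only have to compare the two families.

Such a subgroup $P$ is not free, so it is a mapping torus for the restriction of $\chi$. Its Euler characteristic is zero, so its Feighn--Handel splitting has $B_0=1$. Thus $P=\langle H,g\rangle$ with $H$ recurrent and $H^g\le H$. By Lemma \ref{basic}(1,2), $P\le P_C$ for some cusp $C$. Conversely, each $P_C$ is such a subgroup by Lemma \ref{basic}(4), and $P_C\le P_{C'}$ implies $C=C'$.
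\end{proof}

Call a subgroup of $K$ {\bf saturated} if it contains every cusp that it meets. Call $U\le K$ {\bf full} if $U=C_1*\cdots*C_n*R$, where the $C_i$ are cusps, $R$ is free of finite rank, and every cusp meeting $U$ is $U$-conjugate to some $C_i$. Full subgroups are saturated, but need not be finitely generated.

\begin{lem}\label{hull}
There is a full subgroup $E$ with $A\le E\le K_0$ and $E^t\le E*B_0$. Moreover, for some $m\ge1$, every non-trivial intersection of $E^{t^m}$ with a $K$-conjugate of $K_0$ is a cusp.
\end{lem}

\begin{proof}
Let $E$ be the smallest saturated subgroup containing $A$. The group $K_0$ is saturated by malnormality, so $E\le K_0$. By $(*)$, $E*B_0$ is saturated. It contains $A^t$, and therefore it contains $E^t$.

Among the finitely generated groups $L$ with $A\le L\le E$, choose one whose decomposition in Lemma \ref{basic}(3) has the lexicographically least pair $(r,n)$, where $r=\rk R$. Its cusps $C_1,\dots,C_n$ lie in $E$. Let $L'$ be generated by $L$ and finitely many elements of these cusps, and let $(r',n')$ be the pair attached to $L'$.

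The quotient of $L'$ by the normal closure of the groups $L'\cap C_i$ is generated by $r$ elements. It is the free product of a free group of rank $r'\ge r$ with those cusp factors of $L'$ that are not conjugate to any $L'\cap C_i$. So $r'=r$, there are no such factors, and $n'\le n$. Minimality gives $n'=n$. The epimorphism
$$(L'\cap C_1)*\cdots*(L'\cap C_n)*R\longrightarrow L'$$
is thus a map between free groups of the same finite rank, and is an isomorphism. Taking the union over all $L'$, we find that $\langle C_1,\dots,C_n,R\rangle$ is full. It lies between $A$ and $E$, so it equals $E$.

For the last assertion, note that the intersections of $E$ with $K$-conjugates of $K_j$ are saturated. By Kurosh's theorem they are free factors of $E$ and are free products of cusps and a free group. Repeat the proof of Lemma \ref{basic}(3) for $E$, replacing rank by Kurosh rank: the number of cusp factors plus the rank of the remaining free factor. Kurosh rank is additive in these decompositions and is finite for $E$, so the decompositions stabilize at some $j=-m<0$. The non-trivial intersections of $E$ with $K$-conjugates of $K_{-m}$ then lie in cusps and, being saturated, are cusps. Now conjugate by $t^m$.
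\end{proof}

\section{Ascending HNN extensions of free groups of arbitrary rank}\label{HNN}

We keep the notation of Section \ref{cusps}. Theorem \ref{right} will be deduced from Theorem \ref{left} and the following description of the closed subgroups.

\begin{teo}\label{separation}
A finitely generated subgroup $H$ of a mapping torus $\Gamma$ is closed in the profinite topology of $\Gamma$ if and only if, for every cusp $C$, the group $H\cap C$ is closed in the profinite topology of $P_C$.
\end{teo}

We follow the Dehn filling strategy of Agol, Groves and Manning \cite{AGM09}. A {\bf filling} of $\Gamma$ is a family of finite index subgroups $N_C\le C$, one for each cusp, with $N_{C^g}=(N_C)^g$ for all $g\in\Gamma$. The {\bf filled group} $\overline\Gamma$ is the quotient of $\Gamma$ by the subgroup that they generate. It inherits the character $\chi$.

A statement holds for {\bf long} fillings if there is a finite set $S\subseteq\Gamma\setminus\{1\}$ such that it holds whenever all the $N_C$ are disjoint from $S$. To obtain a filling, intersect one cusp $C$ from each conjugacy class with a normal subgroup of finite index in $P_C$, and extend by conjugation. The groups $P_C$ are residually finite \cite{BS05}, so any finite set $S$ can be avoided.

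\begin{pro}\label{filling}
For long fillings the following statements hold.
\begin{enumerate}
\item A prescribed non-trivial element $w\in K$ that lies in no cusp has infinite order in $\overline\Gamma$.
\item Let $H\le\overline\Gamma$ be finitely generated with $\chi(H)=0$. If $H^g\le H$ for some $g\in\overline\Gamma$ with $\chi(g)>0$, then all elements of $H$ have finite order.
\item $\overline\Gamma$ is LERF and virtually free-by-cyclic.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume that $F\ne1$. Take $E=C_1*\cdots*C_n*R$ and $m$ from Lemma \ref{hull}, and put $G=E*B_0*B_1*\cdots$. Since $F\le G$ and $G^t\le G$, the group $\Gamma$ is an ascending HNN extension of $G$.

Write $G$ as the fundamental group of a graph of groups with trivial edge groups, as follows. There is a central vertex with trivial group. It is joined to vertices with groups $C_1,\dots,C_n$, and it carries a loop for each element of chosen bases of $R,B_0,B_1,\dots$. Let $T$ be the Bass--Serre tree. By $(*)$, its non-trivial vertex stabilizers are exactly the cusps meeting $G$. Every cusp is $\Gamma$-conjugate to one of them.

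For a saturated subgroup $U\le G$, let $N_U$ be generated by the $N_C$ with $C\le U$, and put $\overline U=U/N_U$. Then
$$\overline E=C_1/N_{C_1}*\cdots*C_n/N_{C_n}*R,\qquad\overline G=\overline E*B_0*B_1*\cdots,$$
and $\overline T=T/N_G$ is the Bass--Serre tree of $\overline G$. Its vertex stabilizers are finite. Conjugation by $t$ induces an endomorphism $\overline\alpha$ of $\overline G$, and $\overline\Gamma=\langle\overline G,t\mid x^t=\overline\alpha(x),\ x\in\overline G\rangle$.

A full subgroup $U\le G$ is generated by finitely many vertex stabilizers and finitely many further elements. So it preserves a subtree $T_U$, containing an edge, such that $T_U/U$ is finite. Put $\overline T_U=T_U/N_U$.

\begin{claim}\label{embed}
For a fixed full subgroup $U\le G$ and long fillings, the maps $\overline T_U\to\overline T$ and $\overline U\to\overline G$ are injective.
\end{claim}

\begin{proof}
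Suppose that the first map is not locally injective. Then there are a vertex $p$ of $T_U$, whose stabilizer in $G$ is a cusp $C$, and edges $e,e'$ of $T_U$ at $p$ with $e'=he$ for some $h\in N_C\setminus N_U$. In particular $C\not\le U$. Hence $C\cap U=1$, and $p$ has finite valence in $T_U$. There are finitely many $U$-orbits of triples $(p,e,e')$ with $p$ of finite valence, and a triple determines $h$. So $h$ lies in a finite union of non-trivial conjugacy classes that does not depend on the filling. Long fillings exclude this.

A locally injective map from a connected graph to a tree is injective. Finally, let $u\in U\cap N_G$ and let $e$ be an edge of $T_U$. Then $e$ and $ue$ have the same image in $\overline T$, hence in $\overline T_U$. As edge stabilizers are trivial, $u\in N_U$.
\end{proof}

Apply the claim first to $U=E^t$. It shows that $\overline\alpha$ embeds $\overline E$ in $\overline E*B_0$. Since $\overline\alpha$ shifts the $B_i$, it is injective on $\overline G$. Thus $\overline\Gamma$ is an ascending HNN extension of $\overline G$.

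(1) After conjugation we have $w\in G$. A cusp meeting $\langle w\rangle$ would be normalized by $w$, and so would contain $w$. Hence $\langle w\rangle$ is full, and Claim \ref{embed} applies to it.

(2) Apply Claim \ref{embed} to $U=E^{t^m}$. Call an edge of $T$ or $\overline T$ an $E$-edge if it does not lie over a loop belonging to some $B_i$. Deleting the other edges cuts $T$ into subtrees whose stabilizers are the $G$-conjugates of $E$. Let $Y$ be one of these subtrees that intersects $T_U$; there are finitely many up to the action of $U$. The stabilizer of $Y$ in $U$ acts on $Y\cap T_U$ with finite quotient. By the choice of $m$, it fixes a vertex of $T$. So $Y\cap T_U$ is bounded.

Therefore reduced paths of $E$-edges in $T_U$ have bounded length. The same is true in $\overline T_U$, because reduced paths lift. An element of $\overline U$ of infinite order has an axis in $\overline T_U\subseteq\overline T$. If the element were $\overline G$-conjugate into $\overline E$, this axis would consist of $E$-edges. We conclude:
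\begin{itemize}
\item[$(**)$] if $x\in\overline E$ and $x^{t^m}$ is $\overline G$-conjugate into $\overline E$, then $x$ has finite order.
\end{itemize}

Define subgroups $\overline K$ and $\overline K_j$ of $\overline\Gamma$ as in Section \ref{cusps}, with $\overline E$ in place of $A$. Neither \eqref{sub}, nor $(*)$, nor the proof of Lemma \ref{basic}(2) uses the freeness of $A$. So every $\overline\Gamma$-conjugate of an element $x\in H$ is $\overline K$-conjugate into $\overline K_0$. By $(*)$, every such conjugate lying in $\overline G$ is $\overline G$-conjugate into $\overline E$. We may thus conjugate $x$ into $\overline E$, and then $(**)$ shows that it has finite order.

(3) Let $\beta:\overline E\to\overline E$ be $\overline\alpha$ followed by the retraction that kills the $B_i$. This retraction has torsion-free kernel, so $\beta$ sends non-trivial torsion elements to non-trivial torsion elements. The finitely generated virtually free group $\overline E$ has a torsion-free fully invariant subgroup $V$ of finite index. Let $W$ be the direct limit of $\overline E/V$ under iteration of $\beta$. It is a finite group on which $\beta$ induces an automorphism, and no non-trivial torsion element of $\overline E$ dies in it.

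Killing the $B_i$ defines a homomorphism $\overline\Gamma\to W\rtimes\Aut(W)$. Its kernel $\Delta$ has finite index, and $\Delta\cap\overline G$ is torsion-free, hence free. By \eqref{sub}, $\Delta$ is a mapping torus. By (2) it has no recurrent subgroups, so by Lemma \ref{basic}(4) it has no cusps. By Theorem \ref{linton}, $\Delta$ is hyperbolic and its finitely generated subgroups are quasiconvex.

The Feighn--Handel splitting now shows that $\Delta$ has a quasiconvex hierarchy. Hence $\Delta$ is virtually compact special \cite[Theorem 13.3]{Wi21}. Quasiconvex subgroups of a hyperbolic virtually compact special group are closed in the profinite topology \cite{HW08}, so $\Delta$ is LERF. A hyperbolic virtually compact special mapping torus is virtually free-by-cyclic \cite[Corollary 1.8]{KL24}. Both properties pass from $\Delta$ to $\overline\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separation}]
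The condition is necessary, since $K$ is closed in $\Gamma$ and $H\cap C=H\cap K\cap P_C$.

Conversely, assume the condition and let $w\in\Gamma\setminus H$. By Theorem \ref{linton}, $H$ is relatively quasiconvex. By \cite[Proposition 4.7]{GM21}, the image of $w$ lies outside the image of $H$ in all sufficiently long and $H$-wide fillings. Explicitly, there are finitely many pairs $(C,s)$, with $1\ne s\in P_C$, such that this conclusion holds provided that for each pair
$$s\notin N_C,\qquad\text{and}\qquad s\notin(H\cap P_C)N_C\ \text{ if }s\notin H .$$
The second requirement is automatic unless $s=hc$ with $h\in H\cap P_C$ and $c\in C\setminus H$. In that case it says that $c\notin(H\cap C)N_C$. Since $H\cap C$ is closed in $P_C$, this holds once $N_C$ lies in a suitable normal subgroup of finite index in $P_C$.

We can therefore choose a filling that satisfies all these requirements and Proposition \ref{filling}(3). Then $\overline\Gamma$ is LERF, so one of its finite quotients separates $w$ from $H$.
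\end{proof}

The last ingredient is the separation theorem \cite[Theorem 5.1]{JL25}. Let $\langle L,g\rangle$ be an ascending HNN extension of a free group $L$ of finite rank, and let $H\le L$ be finitely generated with $H^g\le H$. The theorem says that $u\in L$ lies in the closure of $H$ exactly when $u^{g^i}\in H$ for some $i\ge0$. The closure lies in $\bigcup_i g^iLg^{-i}$ and is normalized by $g$, as one sees in finite quotients. Hence
\begin{equation}\label{JL}
\text{the closure of $H$ in $\langle L,g\rangle$ is }\ \bigcup_{i\ge0}g^iHg^{-i}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{right}]
Let $\Lambda\le\Gamma$ be a Grothendieck pair. If $\Gamma_1$ has finite index in $\Gamma$, then $\Gamma=\Lambda\Gamma_1$, and $\Lambda\cap\Gamma_1\le\Gamma_1$ is a Grothendieck pair. Free groups are RGR, so we may assume that $\Gamma$ is a mapping torus. By density $\chi(\Lambda)=\Z$. Thus $\Lambda$ is a mapping torus with character $\chi|_\Lambda$, and it has cusps of its own.

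It suffices to show that $\Lambda$ is closed in $\Gamma$. By Theorem \ref{separation}, we must show that $\Lambda\cap C$ is closed in $P_C$ for each cusp $C$ of $\Gamma$. As $P_C$ is residually finite, we may assume that $\Lambda\cap C\ne1$.

\begin{claim}\label{match}
Every non-trivial $w\in\Lambda\cap C$ lies in a cusp of $\Lambda$.
\end{claim}

\begin{proof}
Suppose not. Apply Proposition \ref{filling} to $\Lambda$ and $w$, obtaining a filled group $\overline\Lambda$ in which $w$ has infinite order. This group is virtually free-by-cyclic. By Theorem \ref{left}, the quotient map extends to $\pi:\Gamma\to\overline\Lambda$, and $\chi\circ\pi=\chi$ by density. By Lemma \ref{basic}(4), $w$ lies in a recurrent subgroup $H$ of $\Gamma$. Proposition \ref{filling}(2) applies to $\pi(H)$ and shows that $\pi(w)$ has finite order, a contradiction.
\end{proof}

Apply Lemma \ref{basic}(3), inside $\Lambda$, to a non-trivial finitely generated subgroup of $\Lambda\cap C$. By Claim \ref{match}, each of its elements is conjugate into a cusp factor. This is possible only if the whole subgroup is a single cusp factor. Hence $\Lambda\cap C$ lies in one cusp $C'$ of $\Lambda$.

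By Lemma \ref{basic}(4) we can write $C'=\bigcup_{i\ge0}g^iHg^{-i}$, where $g\in\Lambda$, $\chi(g)>0$, and $H$ is finitely generated with $H^g\le H$. We may choose $H$ to meet $C$. Since $H$ is also recurrent in $\Gamma$, Lemma \ref{basic}(1,2) gives $H\le C$ and $g\in P_C$. Therefore $C'=\Lambda\cap C$.

The group $\langle C,g\rangle$ has finite index in $P_C$. For large $n$ it is the ascending HNN extension, with stable letter $g$, of the finitely generated free group $C\cap F_n\ge H$. By \eqref{JL}, $C'$ is closed in $\langle C,g\rangle$, and hence in $P_C$.
\end{proof}

\section{Coherence versus Grothendieck rigidity}\label{example}

The group in Theorem \ref{coherent} is designed so that $x$ has odd order in every finite quotient. The familiar way to force this is to make $x$ conjugate to $x^2$. That would put a square root of $x$ in the closure of $\langle x\rangle$, and the amalgam below would not be residually finite. We use a Heisenberg group instead.

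\begin{proof}[Proof of Theorem \ref{coherent}]
Let $H=\langle x,y,z\rangle$ be the integral Heisenberg group, and let $A$ be its HNN extension with stable letters $r,s,t$ conjugating $x$ to $y,xy,z$. Put $B=\langle v,x\mid v^x=v^2\rangle=\Z[\frac12]\rtimes\langle x\rangle$. Then
$$\Gamma=A*_{\langle x\rangle}B$$
is the fundamental group of a finite graph of groups with vertex groups $H$ and $B$ and infinite cyclic edge groups. The vertex groups have finite classifying spaces of dimensions $3$ and $2$, so $\Gamma$ has one of dimension $3$. The group $H$ is polycyclic, and $B$ is coherent by \cite{FH99}. Amalgams and HNN extensions of coherent groups over cyclic subgroups are coherent \cite{KS70,KS71}. Hence $\Gamma$ is coherent.

\begin{claim}
The group $\Gamma$ is residually finite.
\end{claim}

\begin{proof}
Write elements of $H$ as triples of integers, with product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab')$$
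and $x=(1,0,0)$, $y=(0,1,0)$, $z=(0,0,1)$. Then $(xy)^i=(i,i,i(i+1)/2)$. For odd $n$, let $H_n$ be the reduction of $H$ modulo $n$, and let $B_n=\Z/(2^n-1)\rtimes\Z/n$ be the natural quotient of $B$. The elements $x,y,xy,z$ all have order $n$ in $H_n$, and $x$ has order $n$ in $B_n$. So $\Gamma$ maps onto the fundamental group $\Gamma_n$ of a graph of groups with vertex groups $H_n,B_n$ and edge groups $\Z/n$. This group is virtually free, hence residually finite.

The edge groups $\langle x\rangle,\langle y\rangle,\langle z\rangle,\langle xy\rangle$ of $H$ are defined by the respective equations
$$b=c=0;\qquad a=c=0;\qquad a=b=0;\qquad a=b,\ \ 2c=a(a+1).$$
Their images in $H_n$ satisfy the same equations. Hence an element of $H$ outside one of these groups stays outside its image for all large odd $n$. Likewise, a non-zero element of $\Z[\frac12]$ is non-zero modulo $2^n-1$ for large $n$, so an element of $B\setminus\langle x\rangle$ stays outside the image of $\langle x\rangle$. Non-trivial elements of $H$ and $B$ also survive for large $n$. Thus a non-trivial reduced word for $\Gamma$ remains non-trivial and reduced for $\Gamma_n$ when $n$ is large and odd.
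\end{proof}

\begin{claim}
The subgroup $\phi(\Gamma)$ maps onto every finite quotient of $\Gamma$.
\end{claim}

\begin{proof}
In a finite quotient the conjugate elements $x,y,xy,z$ have a common order $n$. The identity $(xy)^n=x^ny^nz^{-n(n-1)/2}$ shows that $n$ divides $n(n-1)/2$. So $n$ is odd, and $2^n-1\equiv1\pmod3$. From $x^n=1$ we get $v^{2^n-1}=1$. Hence the order of $v$ is prime to $3$, and $v$ is a power of $v^3$ in this quotient.
\end{proof}

Thus $\widehat\phi$ is onto. Finitely generated profinite groups are Hopfian, so $\widehat\phi$ is an automorphism, and $\phi$ is injective by residual finiteness. Finally, $\phi(\Gamma)$ is generated by $A$ and $B'=3\Z[\frac12]\rtimes\langle x\rangle$. Since $B'$ contains the amalgamated subgroup, the normal form theorem gives $\phi(\Gamma)\cap B=B'$. So $v\notin\phi(\Gamma)$.
\end{proof}

\section{Remaining questions}\label{questions}

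We have not proved left rigidity for all the groups in Theorem \ref{right}. The proof of Proposition \ref{LGR} uses a free basis of $K$ and enough polycyclic quotients, and both can be missing when $\alpha$ is not onto.

\begin{Question}
Does every finitely generated ascending HNN extension of a free group belong to $\mathcal C$?
\end{Question}

The group in Theorem \ref{coherent} contains a Heisenberg group, so it has cohomological dimension $3$ and is not hyperbolic. Two cases of \cite[Question 3]{JL25} are therefore not decided here. Corollary \ref{examples}(3) is a partial result on both.

\begin{Question}
Let $\Gamma$ be finitely generated, coherent and residually finite. Must $\Gamma$ be RGR if it is hyperbolic, or if it has cohomological dimension $2$?
\end{Question}

\end{document}
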